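# The stability boundary of optical-parametric-oscillator solitons pumped at the third harmonic

Claude

*Autonomous unpublished manuscript*

**Abstract**

A lossy $\chi^{(2)}$ cavity pumped at the third harmonic supports an exact soliton. Its stability has been studied numerically, with the conclusion that it is handed over to a second soliton at the mismatch $q=1/4$. We treat the problem analytically and show that the exchange takes place on a curve $\alpha_1=\alpha_c(q)$, where $\alpha_1$ is the loss. The curve is given by a variational formula and lies strictly below $q=1/4$. For $1/8<q<1/2$, the soliton has a positive eigenvalue if and only if $\alpha_1>\alpha_c$. It is nonlinearly asymptotically stable in an explicit region, which includes $\alpha_c/2\le\alpha_1<\alpha_c$ for all $1/8<q<1/4$, and the whole interval $0<\alpha_1<\alpha_c$ for $q\ge7/29$. A second soliton family branches off at every point of the curve. Except possibly at isolated points, the bifurcation is transcritical, which establishes the previously conjectured unstable branch.

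## 1 Introduction

Solitons in optical parametric oscillators owe their existence to a balance between cavity loss and parametric gain. The gain is usually supplied at the second harmonic [1]. Oscillators pumped at the third harmonic have been studied for their phase-locked continuous waves [2] and multiphase patterns [3].

Lutsky and Malomed [4] introduced a model of the latter type in which both the fundamental and the second harmonic diffract. They found an exact soliton (type I) at a special value of the gain and mapped its stability numerically. Their simulations also revealed another soliton (type II), and they concluded that the two swap stability at $q=0.25$. They left the instability of the exact soliton at $q>0.25$ unproved, and conjectured an unstable continuation of the type-II branch. We know of no later analysis of these questions.

The nearest rigorous results concern scalar equations. For the parametrically driven damped nonlinear Schrödinger equation, a change of the spectral parameter removes the damping from the eigenvalue problem [5]. Instability criteria in any dimension [6] and explicit stability regions [7] are known for that equation. Nonlinear stability of Lugiato–Lefever solitons was deduced from resolvent estimates in Ref. [8]. We borrow the substitution of Ref. [5], a definiteness argument of the type developed in Ref. [7], and the strategy of Ref. [8]. In the present model, however, the substitution does not remove the loss, and sufficiently strong loss destabilizes the soliton.

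The aim of this work is to locate the stability exchange exactly and to prove stability and instability on its two sides, without assuming weak loss or gain. Section 2 formulates the model and the results. Section 3 contains the proofs, Section 4 extends them to other parameter values, and Section 5 lists what remains open. No numerical computation is used.

## 2 The model and exact results

The equations of Ref. [4] are

$$
\begin{aligned}
iu_t+\tfrac12u_{xx}+u^*v&=(1-i\alpha_1)u+i\alpha_0v^*+i\beta (u^*)^2,\\
iv_t+\tfrac14v_{xx}+\tfrac12u^2&=(2q-i\alpha_1)v+i\alpha_0u^*,
\end{aligned}\tag{1}
$$

with loss $\alpha_1>0$, gain $\alpha_0$ and mismatch $q<1/2$. Until Section 4 we set $\beta=0$ and $\alpha_0=\sqrt{\alpha_1^2+(1-4q)^2}$. The exact soliton is then

$$
ue^{-i\phi}=ve^{-2i\phi}=3\kappa^2\operatorname{sech}^2(\kappa x),\qquad \kappa^2=1-2q,\qquad \alpha_0e^{3i\phi}=\alpha_1+i(1-4q).
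$$

Put $u=\kappa^2e^{i\phi}U$ and $v=\kappa^2e^{2i\phi}V$, and rename $\kappa x$ and $\kappa^2t$ as $x$ and $t$. This gives

$$
\begin{aligned}
iU_t+\tfrac12U_{xx}+U^*V&=2U-(n/6+ig)(U-V^*),\\
iV_t+\tfrac14V_{xx}+\tfrac12U^2&=V-(n/6+ig)(V-U^*),
\end{aligned}\tag{2}
$$

where

$$
n=\frac{6(1-4q)}{1-2q},\qquad g=\frac{\alpha_1}{1-2q}=\frac{12-n}{6}\,\alpha_1 .
$$

The parameter $n$ decreases with $q$. The values $q=1/4,\ 7/29,\ 1/8,\ 1/10$ correspond to $n=0,\ 2/5,\ 4,\ 9/2$. The soliton becomes $U=V=3S$, with $S=\operatorname{sech}^2x$.

We need four Pöschl–Teller operators,

$$
A=-\partial^2+4-6S,\quad B=-\partial^2+4+6S,\quad C=-\partial^2+4-12S,\quad E=-\partial^2+4+12S,
$$

and we write $A_n=A-n$, $B_n=B-n$. For $0<n<4$, define

$$
g_c^2(n)=\sup_{s\ \mathrm{even}}\frac{-\langle s,A_ns\rangle}{4\langle s,B_n^{-1}s\rangle},\qquad \alpha_c(q)=(1-2q)\,g_c ,\tag{3}
$$

where the $L^2$ product is antilinear in its first argument. For $n\le0$, set $g_c=\alpha_c=0$.

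A soliton is called *stable* if every solution starting near it in $H^1$ stays near it and converges exponentially to one of its translates. It is called *unstable* if its linearization has an eigenvalue with positive real part.

**Theorem.** *Let $1/8<q<1/2$.*

*(i) The exact soliton has a positive real eigenvalue if and only if $\alpha_1>\alpha_c(q)$. In particular, it is unstable for all $q\ge1/4$. On $1/8<q<1/4$, the function $\alpha_c$ is analytic and strictly decreasing, and*

$$
3(1-16q^2)\le\alpha_c^2\le\tfrac95(1-4q)(3+4q).\tag{4}
$$

*(ii) The exact soliton is stable if $\alpha_1<\alpha_c(q)$ and at least one of the following holds:*

$$
q\ge\tfrac7{29},\qquad\text{or}\qquad \alpha_1^2\ge\tfrac32(1-2q)(1-4q).\tag{5}
$$

*(iii) Let $1/8<q_c<1/4$. Fix $\alpha_1=\alpha_c(q_c)$ and vary $q$. Exactly one further branch of even solitons (type II) bifurcates from the exact family at $q_c$. For all $q_c$ outside a set that is discrete in $(1/8,1/4]$, this branch crosses $q_c$ transversally. Near the crossing, it is stable for $q>q_c$ and unstable for $q<q_c$.*

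For $q\ge7/29\approx0.2414$, the theorem decides stability at every loss $\alpha_1\neq\alpha_c$. By (4), the second condition in (5) holds whenever $\alpha_1\ge\alpha_c/2$.

Inverting (4) for $0<\alpha_1<3/2$ gives

$$
\tfrac14\sqrt{1-\alpha_1^2/3}\ \le\ q_c\ \le\ \tfrac14\Big(\sqrt{4-5\alpha_1^2/9}-1\Big)<\tfrac14 .
$$

For example, $0.2462<q_c<0.2469$ at $\alpha_1=0.3$. Thus the value $0.25$ of Ref. [4] is the limit of $q_c$ at vanishing loss.

## 3 The soliton family: analytical results

### 3.1 The linearized equations

Substitute

$$
U=3S+\tfrac13[f+d+i(s+h)],\qquad V=3S+\tfrac13[f-2d+i(2s-h)],
$$

so that $U-V^*=d+is$. Linearization of (2) yields

$$
\begin{aligned}
d_t&=\tfrac14Eh-2gd,& f_t&=\tfrac12A_ns+\tfrac14Eh-gd,\\
s_t&=-\tfrac14Cf-2gs,& h_t&=-\tfrac12B_nd-\tfrac14Cf-gs .
\end{aligned}\tag{6}
$$

Let $L$ be the generator of (6). It preserves parity. Odd perturbations are treated in Section 3.4; until then, all functions are even.

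On even functions, $A$ has spectrum $\{0\}\cup[4,\infty)$, with normalized ground state $r=S/\|S\|$. The spectrum of $C$ is $\{-5,3\}\cup[4,\infty)$. Define

$$
M=8C^{-1},\qquad N=8E^{-1},\qquad \mu=\lambda+g,\qquad z=\mu^2-g^2,\qquad \rho=|\mu|^2 .
$$

For perturbations proportional to $e^{\lambda t}$, the first column of (6) gives $f=-\frac12(\lambda+2g)Ms$ and $h=\frac12(\lambda+2g)Nd$. The second column then becomes

$$
(A_n+zM)s+2\mu d=0,\qquad (B_n+zN)d-2\mu s=0.\tag{7}
$$

We collect the required properties of these operators, using $\int S^j\,dx=2,\ \frac43,\ \frac{16}{15},\ \frac{32}{35},\ \frac{256}{315}$ for $j=1,\dots,5$.

Let $\Pi$ be the projector on $r$. Then $A\ge4(1-\Pi)$ and $0<N\le2$. The Cauchy–Schwarz inequality gives $6S\ge4\Pi$, so $B\ge4+4\Pi$. Consequently,

$$
(B-k)^{-1}\le\frac1{8-k}+\frac{A}{(4-k)(8-k)}\qquad(k<4).\tag{8}
$$

We have $1/\ell\le(\ell+2)/15$ for every $\ell$ in the spectrum of $C$. Together with $-\partial^2-2S\ge-1$, this gives

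$$
M\le\tfrac8{15}(C+2),\qquad A-\tfrac34M\ge\tfrac35(-\partial^2-2S)+\tfrac85\ge1 .\tag{9}
$$

Set $\chi=\frac54Sr$. From $CS=-6S^2$, $BS=12S^2$ and $C(S+xS'/2)=-4S$, one finds

$$
\langle r,\chi\rangle=1,\qquad M\chi=-\tfrac53r,\qquad Br=\tfrac{48}5\chi,\qquad\langle r,Mr\rangle=-\tfrac32 .\tag{10}
$$

The operator $M$ has exactly one negative eigenvalue, and $\langle\chi,M\chi\rangle<0$. It is therefore nonnegative on the $M$-orthogonal complement of $\chi$, which is $r^\perp$. Hence

$$
\langle s,Ms\rangle\ge-\tfrac53|\langle r,s\rangle|^2 .\tag{11}
$$

### 3.2 The critical loss

Let $n<4$ and $\lambda\ge0$, so that $z\ge0$. Eliminating $d$ from (7) gives $T(z)s=0$, with the self-adjoint operator

$$
T(z)=A_n+zM+4(z+g^2)(B_n+zN)^{-1}.
$$

By (11), $T(z)\ge4-n>0$ on $r^\perp$. Its nonpositive spectrum thus consists of at most one eigenvalue, which is simple. By (3), the bottom of the spectrum of $T(0)$ has the sign of $g-g_c$. By (8) and (10),

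$$
\langle r,T(z)r\rangle\le-n+\frac{4g^2}{8-n}-\Big(\frac32-\frac4{8-n}\Big)z ,\tag{12}
$$

and the coefficient in parentheses is positive. This has three consequences.

- If $g>g_c$, the bottom of the spectrum is positive at $z=0$ and negative at large $z$. It vanishes at some $z>0$, so $L$ has the positive eigenvalue $\sqrt{g^2+z}-g$.
- An even zero mode exists only at $g=g_c$, and it is unique up to a factor. Analytic perturbation theory and the implicit function theorem show that $g_c$ and this mode are analytic in $n\in(0,4)$.
- If $g^2\le n$, the right-hand side of (12) is negative for all $z\ge0$. Then $T(z)$ is invertible, and there is no even eigenvalue $\lambda\ge0$.

For $0<n<4$, we also obtain

$$
\tfrac14n(8-n)\le g_c^2\le\tfrac14n\big(\tfrac{48}5-n\big),\tag{13}
$$

which is (4). The lower bound follows from (12). The upper bound follows from $-\langle s,A_ns\rangle\le n|\langle r,s\rangle|^2$ and $|\langle r,s\rangle|^2\le\langle r,B_nr\rangle\langle s,B_n^{-1}s\rangle$. Note that $g_c^2>n$.

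### 3.3 Oscillatory perturbations

Let $\Omega$ be the region described in part (ii), with the critical curve added:

$$
0<n<4,\qquad 0<g\le g_c,\qquad\text{and either }n\le\tfrac25\text{ or }g^2\ge\tfrac n4 .
$$

**Lemma.** *In $\Omega$, there is no even eigenvalue $\lambda=i\omega$ with real $\omega\ne0$. At $g=g_c$, the even zero eigenvalue is algebraically simple.*

*Proof.* For a nontrivial solution of (7) with $\operatorname{Re}\lambda\ge0$, put

$$
a=\langle s,A_ns\rangle,\quad b=\langle d,B_nd\rangle>0,\quad c=\langle s,Ms\rangle,\quad e=\langle d,Nd\rangle>0 .
$$

Equations (7) give $a+zc=-2\mu\langle s,d\rangle$ and $b+ze=2\mu\langle d,s\rangle$. Eliminating $\langle s,d\rangle$, we find

$$
\bar\mu\,(a-g^2c+\rho e)+\mu\,(b-g^2e+\rho c)=0 .
$$

The real part of this relation is

$$
a+b+(\rho-g^2)(c+e)=0 .\tag{14}
$$

If $\lambda$ is not real, both brackets vanish:

$$
a-g^2c+\rho e=0,\qquad b-g^2e+\rho c=0 .\tag{15}
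$$

Relations (15) also hold at $\lambda=0$ if there is a generalized eigenfunction. To see this, differentiate (7) in $\lambda$ and pair with the adjoint null vector $(s,-d)$. The solvability condition is $b-g^2e+g^2c=0$, and (14) supplies the other relation.

It is therefore enough to derive a contradiction from (7) and (15), allowing $\omega=0$. For $0<p\le g^2$, relations (15) combine into

$$
pc-a=\frac{g^2-p}{\rho}\,b+\frac{\rho^2-g^4+pg^2}{\rho}\,e>0 .\tag{16}
$$

We distinguish four cases, which cover $\Omega$.

**(a) $n\le1$ and $g^2\ge3n/4$.** Take $p=3n/4$. By (9),

$$
A_n-pM=(1-n)A+n\big(A-\tfrac34M-1\big)\ge0,
$$

which contradicts (16). This case excludes all nonreal eigenvalues with $\operatorname{Re}\lambda\ge0$.

**(b) $n\le2/5$ and $g^2<3n/4$.** Take $p=3/5$ and $m=p-g^2>0$. Then $B_n-pN\ge B-\frac85$, and (8) and (9) give

$$
A_n-pM-4p(B_n-pN)^{-1}\ge A-\tfrac25+\tfrac45(1-A)-\tfrac38-\tfrac5{32}A=\tfrac7{160}A+\tfrac1{40}>0 .
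$$

Hence $a-pc>0$ and, by Cauchy–Schwarz, $(a-pc)(b-pe)>4m|\langle s,d\rangle|^2$.

On the other hand, (15) gives $a-pc=-\rho e-mc$, so $c<0$. It also gives $b-pe=-\rho c-me$ and $2\langle d,s\rangle=\mu e-\bar\mu c$. Therefore

$$
(a-pc)(b-pe)-4m|\langle s,d\rangle|^2=ec\,|\mu^2+m|^2\le0,
$$

a contradiction.

In the remaining cases we use $\lambda=i\omega$, so that

$$
\rho=g^2+\omega^2,\qquad z=-\omega^2+2ig\omega,\qquad |z|^2=\omega^2(4g^2+\omega^2).
$$

Write $s=s_0r+s_\perp$ with $s_\perp\perp r$, and put $a_\perp=\langle s_\perp,A_ns_\perp\rangle\ge(4-n)\|s_\perp\|^2$. By (11) and (14),

$$
a_\perp+b\le(n+X)|s_0|^2,\qquad X=\tfrac53\omega^2 .\tag{17}
$$

Thus $s_0\ne0$, and we normalize $s_0=1$.

**(c) $n\le1$ and $n/4\le g^2\le3n/4$.** Write $Mr=-\frac32r+\eta$, where $\eta\perp r$. Since $(M+\frac85)(\frac83-M)\ge0$,

$$
\|\eta\|^2\le\big(\tfrac85-\tfrac32\big)\big(\tfrac83+\tfrac32\big)=\tfrac5{12}.
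$$

Put $\zeta=\langle\eta,s_\perp\rangle$ and $j=5/36$. Then $|\zeta|^2\le ja_\perp$ and $c\ge-\frac32+2\operatorname{Re}\zeta$. Also $|\langle r,d\rangle|^2\le b/7$, by (8). With $\Gamma=\frac32+j\omega^2$, relation (14) implies

$$
j^{-1}|\zeta+j\omega^2|^2+7|\langle r,d\rangle|^2\le n+\Gamma\omega^2 .
$$

Pairing the first equation in (7) with $r$ gives $n+\Gamma z=z(\zeta+j\omega^2)+2\mu\langle r,d\rangle$. Hence

$$
|n+\Gamma z|^2\le(n+\Gamma\omega^2)\big(j|z|^2+\tfrac47\rho\big),
$$

which expands to

$$
n\big(n-\tfrac47\rho\big)-jn\omega^2(4g^2+\omega^2)+\Gamma\omega^2\big(\tfrac{38}7g^2+\tfrac{13}{14}\omega^2-2n\big)\le0 .
$$

The left-hand side is affine in $g^2$. At $g^2=3n/4$, it is a polynomial in $\omega^2$ with positive coefficients. At $g^2=n/4$, it is at least $0.85n^2-1.68n\omega^2+1.16\omega^4>0$. This is a contradiction.

**(d) $1<n<4$ and $n/4\le g^2\le g_c^2$.** We first show that $g$ must be close to $g_c$ and $\omega$ must be small, and then exclude that possibility.

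Pairing the first equation in (7) with $\chi=r+\chi_\perp$ gives

$$
n+\tfrac53z=\langle\chi_\perp,A_ns_\perp\rangle+2\mu\langle\chi,d\rangle .\tag{18}
$$

Direct integration yields $\|\chi_\perp\|^2=1/14$ and $\langle\chi,A\chi\rangle=10/21$, so

$$
\sigma:=\langle\chi_\perp,A_n\chi_\perp\rangle=\frac{10}{21}-\frac n{14}.
$$

From $\chi=\frac5{48}(B_nr+nr)$ and (8),

$$
\langle\chi,B_n^{-1}\chi\rangle\le\Big(\frac5{48}\Big)^2\Big(\frac{48}5+n+\frac{n^2}{8-n}\Big)=\frac5{12}\gamma,\qquad\gamma:=\frac{48-n}{24(8-n)}\le\frac{11}{24}.
$$

Put $G=\frac53g^2$. Applying Cauchy–Schwarz to (18) and using (17), we obtain

$$
\begin{aligned}
P(X,G)&:=(n-X)^2+4GX-(n+X)[\sigma+\gamma(G+X)]\\
&=(1-\gamma)X^2+[(4-\gamma)G-(2+\gamma)n-\sigma]X+n(n-\sigma-\gamma G)\le0 .
\end{aligned}
$$

The function $P$ is affine in $G$. By (13), $G$ lies between $G_0=5n/12$ and $G_2=n(48-5n)/12$. Put $y=n-1\in(0,3)$ and $G_1=(8+17y-2y^2)/5\ge8n/5$. We examine these three values.

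- *At $G_0$.* For fixed $Y=X/n$, the quantity $P/n^2$ is concave in $n$, because $\gamma$ and $\sigma/n$ are convex. At $n=1$, it is at least $0.72Y^2-1.14Y+0.47$. At $n=4$, it is at least $0.54Y^2-1.04Y+0.76$. Both quadratics are positive, so $P>0$ for all $X\ge0$.

- *At $G_1$.* The coefficient of $X$ is at least $(3.5\cdot1.6-3)n>0$. The constant term is positive, since
$$840(7-y)(n-\sigma-\gamma G_1)=868+263y-123y^2-14y^3$$
is concave on $[0,3]$, with end values $868$ and $172$. Again $P>0$ for all $X\ge0$.

- *At $G_2$.* The constant term is $-n\Delta$, where $\Delta=\sigma+5n^3/[288(8-n)]$. This function is convex and is below $0.47$ at $n=1$ and $n=4$. The coefficient of $X$ equals $n(13-\frac53n-\gamma-\Delta/n)\ge5.75n$. Hence $P>0$ for $X\ge1/12$.

It follows that $G>G_1$ and $X<1/12$, that is, $\omega^2<1/20$.

Now renormalize to $\|s\|=1$, and choose

$$
\theta=\frac y9,\qquad p=\frac{15}{16}(1+\theta)=\frac{5(9+y)}{48},\qquad\tau=\frac{y(14-y)}{30}.
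$$

These satisfy $\tau^2\le\theta(g^2-p)$. Indeed, $g^2>\frac35G_1$, and for $0\le y\le3$,

$$
\tfrac35G_1-p-\frac{\tau^2}\theta=\frac9{400}-\frac{29y}{1200}+\frac{y^2}{25}-\frac{y^3}{100}\ge\frac{(3-2y)^2}{400}.
$$

Pairing the second equation in (7) with $s$, and using $N\le2$, gives

$$
2\sqrt\rho\le\sqrt{b\,\langle s,B_ns\rangle}+|z|\sqrt{2e}.
$$

Multiply by $2\tau/\sqrt\rho$, apply the arithmetic–geometric mean inequality to each term, and use (16). The result is

$$
4\tau\le pc-a+\theta\langle s,B_ns\rangle+2\Theta\tau^2,\tag{19}
$$

where

$$
\Theta=\frac{\omega^2(4g^2+\omega^2)}{\omega^2(2g^2+\omega^2)+pg^2}\le\frac{4\omega^2}p<\frac1{5p}.
$$

By (9), $pM\le\frac12(1+\theta)(C+2)$. The potentials cancel in the following combination:

$$
\tfrac12(1+\theta)(C+2)-A_n+\theta B_n=\tfrac12(1-3\theta)\,\partial^2+\tfrac19y(15-y)\le\tfrac19y(15-y).
$$

Since $4\tau-y(15-y)/9=y(9-y)/45$, inequality (19) implies $y(9-y)/45<2\tau^2/(5p)$. Equivalently,

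$$
81-y^2<0.192\,y(14-y)^2 .
$$

On $[0,3]$, the left-hand side is at least $72$, while the right-hand side is at most $0.192\cdot363<70$. This contradiction completes the proof. ∎

### 3.4 Stability of the stationary solitons

**Odd perturbations.** On odd functions, $C\ge0$, and its kernel is spanned by the translational mode $S'$. If $\operatorname{Re}\lambda\ge0$, the equation for $s$ in (6) forces $s\perp S'$. Invert $C$ on this complement. The derivation of (14) is unchanged, and now $c\ge0$.

With $\xi=\tanh x$, we have

$$
\int(|s_x|^2-6S|s|^2)\,dx=\int_{-1}^1\big[(1-\xi^2)|s_\xi|^2-6|s|^2\big]\,d\xi\ge0 .
$$

The inequality holds because $s$ is odd and orthogonal to the Legendre polynomial $P_1=\xi$, and the next odd Legendre eigenvalue is $12$. Thus $a\ge(4-n)\|s\|^2$.

For $n<4$, relation (14) therefore gives $s=d=0$. Then (6) gives $h=0$, $f\propto S'$ and $\lambda=0$.

A generalized eigenfunction would satisfy $s\perp S'$, $A_ns+2gd=2S'$ and $B_nd=2gs$. These imply $a+b=0$, hence $s=d=0$, which is impossible. So the only odd eigenvalue with $\operatorname{Re}\lambda\ge0$ is the simple translational one.

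**Continuous spectrum and high frequencies.** Let $L_0$ be $L$ with $S$ replaced by zero. With $K=k^2+4$, the eigenvalues of its Fourier symbol are

$$
-g\pm\frac{iK}8\pm\sqrt{g^2-\frac{3K}8\Big(\frac{3K}8-\frac n3\Big)},
$$

with independent signs. For $n<9/2$, their real parts are bounded above by a negative constant.

At large $k$, the symbol is uniformly diagonalizable, with eigenvalues $\pm iK/2+O(1)$ and $\pm iK/4+O(1)$. Hence, in some half-plane $\operatorname{Re}\lambda\ge-\delta$, the symbol of $(\lambda-L_0)^{-1}$ is bounded by a constant times

$$
\sum_{\nu=\pm1/2,\,\pm1/4}\big(1+|\operatorname{Im}\lambda-\nu K|\big)^{-1}.
$$

The integral of this expression over $k$ tends to zero as $|\operatorname{Im}\lambda|\to\infty$. Therefore, so does the Hilbert–Schmidt norm of $\operatorname{sech}x\,(\lambda-L_0)^{-1}\operatorname{sech}x$.

The difference $L-L_0$ is $S$ times a constant matrix. By the resolvent identity, $(\lambda-L)^{-1}$ is uniformly bounded for large $|\lambda|$ in this half-plane. The spectrum there consists of finitely many eigenvalues of finite multiplicity. These estimates are locally uniform in $(n,g)$, so the number of unstable eigenvalues can change only by passage through the imaginary axis.

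**Counting eigenvalues.** The part of $\Omega$ with $g<g_c$ is connected, since each vertical section is an interval meeting the curve $g^2=n$. It admits no even eigenvalue on the imaginary axis, by Section 3.2 and the lemma.

At $n=g=1$, there is no unstable eigenvalue: real ones are excluded by (12), and nonreal ones by case (a). Hence there is none in $\Omega$, including, by continuity, the curve $g=g_c$. The remaining points with $g<g_c$ have $g^2<n$, where positive eigenvalues were excluded in Section 3.2. This proves the "if and only if" statement in (i).

**Nonlinear stability.** In $\Omega$ with $g<g_c$, the resolvent is uniformly bounded in $\operatorname{Re}\lambda\ge0$ on the spectral complement of the translational mode. By the Gearhart–Prüss theorem [9], $e^{tL}$ decays exponentially on that complement in $L^2$. The decay then holds in $D(L)=H^2$ and, by interpolation, in $H^1$.

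We now use the standard nonlinear stability theorem [10, Ch. 4]. It states that a wave is stable in the sense of Section 2 if its translational eigenvalue is simple, its linearized semigroup decays exponentially on the complementary subspace, and the nonlinearity is a smooth map of the phase space. The quadratic nonlinearity of (2) is smooth on the algebra $H^1(\mathbb R)$. This proves (ii).

### 3.5 A bifurcation to the second type of solitons

Let $(s,d)$ be the real zero mode at $g=g_c$, with $\|s\|=1$. It satisfies $A_ns=-2gd$ and $B_nd=2gs$. Thus $b=2g\langle s,d\rangle=-a\le n$.

Vary $n$ at fixed $\alpha_1$, so that $dg/dn=-g/(12-n)$. The derivative of the lowest eigenvalue of $T(0)$ is then $-D$, where

$$
D=1-\|d\|^2+\frac{2b}{12-n}.
$$

We claim that $D>0$. Since $B_n-A_n=12S$ and $6\langle d,Sd\rangle\le b$,

$$
2g(1+\|d\|^2)=12\langle s,Sd\rangle\le2\sqrt{6b}.
$$

On the other hand, (13) gives

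$$
\frac{6b}{g^2}\le\frac{24b}{n(8-n)}<\frac{4b}n+\frac{8b}{12-n}\le\Big(2+\frac{2b}{12-n}\Big)^2,
$$

where the middle inequality reduces to $n<6$. Together, these prove $D>0$. The lowest eigenvalue of $T(0)$ increases with $\alpha_1$, so $\alpha_c$ increases strictly with $n$. This completes (i).

In terms of $U$ and $W=U-V^*$, the stationary equations (2) are

$$
U''-4U+2U^*(U^*-W^*)+2(n/6+ig)W=0,\tag{20}
$$

$$
-W''+(4-n+2ig)W+2U^*W^*=0 .\tag{21}
$$

At $(U,W)=(3S,0)$, the derivative of (20) with respect to $U$ is $-(C\oplus E)$, which is invertible on even functions. So (20) determines $U$ locally as a smooth function of $W$ and $n$.

The linearization of (21) at $W=0$ is Fredholm and is symmetric with respect to $\operatorname{Re}\int W_1W_2\,dx$. Its kernel is spanned by $W_c=d+is$. Its derivative in $n$, paired with $W_c$, equals

$$
\operatorname{Re}\int\Big(-1+2i\frac{dg}{dn}\Big)W_c^2\,dx=D\ne0 .
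$$

A one-dimensional kernel and cokernel, together with this transversality, are the hypotheses of the Crandall–Rabinowitz theorem [11]. It follows that the nearby even solutions consist of the exact family and one smooth curve,

$$
W=\varepsilon W_c+O(\varepsilon^2),\qquad\operatorname{Re}U=3S+\tfrac\varepsilon3(d-gMs)+O(\varepsilon^2),\qquad n=n(\varepsilon).
$$

Pairing (21) with $W_c$ at second order gives

$$
n'(0)=-\frac{2I}{3D},\qquad I=\int(d-gMs)(s^2+d^2)\,dx .
$$

Along the critical curve, $I$ is analytic in $n$. As $n\to0$, we have $g\to0$, $s\to r$ and $d/g\to2B^{-1}r$. Therefore

$$
\frac Ig\to\int(2B^{-1}r-Mr)\,r^2\,dx>0 .
$$

The limit is positive because $B^{-1}r>0$, $r^2$ is a positive multiple of $\chi$, and $\langle Mr,\chi\rangle=-5/3$. Thus $I$ has at most isolated zeros, and none near $n=0$.

By the lemma, the even zero eigenvalue is algebraically simple. The exchange-of-stability theorem [12, Theorem 1.16] therefore applies. It states that the critical eigenvalue on the exact family has a nonzero derivative $\lambda_{\rm I}'$ in $n$, and that the critical eigenvalue on the new branch satisfies

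$$
\lambda_{\rm II}\sim-\varepsilon\,n'(\varepsilon)\,\lambda_{\rm I}' .
$$

If $I\ne0$, the two eigenvalues have opposite signs at the same nearby $q\ne q_c$.

Apart from the translational zero, the rest of the spectrum stays in the left half-plane. The resolvent bounds persist as well, since $L$ changes by a small bounded operator. The exact soliton is stable just below $q_c$ and unstable just above it, so (iii) follows.

## 4 Solitons at other values of the parameters

**General gain and self-driving.** At every stable soliton obtained above, the linearization is invertible on even functions. By the implicit function theorem, the soliton persists under small independent changes of $q$, $\alpha_0$, the complex coefficient $\beta$, and the losses of the two harmonics. The spectral and resolvent bounds persist too, and translation invariance keeps the simple eigenvalue at zero. Stable solitons of both types therefore exist in open sets of the full parameter space.

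**Strong loss.** The zero background is unstable for $q<1/10$ [4]. In the whole range $1/10<q<1/2$, the exact soliton is unstable whenever $\alpha_1\ge3(1-2q)$, that is, $g\ge3$.

Indeed, an even zero mode solves (21) with $U=3S$. Multiplying by $W^*$, integrating and taking the imaginary part gives

$$
2g\|W\|^2\le6\int S|W|^2\,dx<6\|W\|^2 .
$$

So the connected set $\{n<4,\ g>g_c\}\cup\{n<9/2,\ g\ge3\}$ admits no even zero mode. Nonreal eigenvalues cross the imaginary axis in conjugate pairs, so the parity of the number of unstable even eigenvalues is constant on this set. Just above the critical curve that number is one. Hence a positive real eigenvalue exists throughout the set.

## 5 Conclusion

We have located the stability exchange of the third-harmonic-driven soliton on the curve (3), for all $1/8<q<1/4$. It coincides with the previously reported value $q=1/4$ only in the lossless limit. The exact soliton is unstable above this curve and nonlinearly stable in an explicit region below it. The type-II family bifurcates along the entire curve and generically includes the unstable branch conjectured in Ref. [4].

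Three questions remain open:

- For $1/8<q<7/29$ and $\alpha_1^2<\frac32(1-2q)(1-4q)$, we have shown that any instability must be oscillatory, but we have not located its threshold.
- For $1/10<q\le1/8$, only strong loss is covered.
- The type-II branch is constructed only near the critical curve, and isolated degenerate points of the bifurcation have not been ruled out.
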